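# Sharp $L^p$ regularity for degenerate parabolic operators in domains with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the operators
$$\mathcal L=y_1^{\alpha_1}\cdots y_k^{\alpha_k}\Big(\sum_{i,j=1}^na_{ij}D_{ij}+\sum_{i=1}^k\frac{c_i}{y_i}D_i\Big)$$
in $(0,\infty)^k\times\mathbb R^{n-k}$, with Neumann conditions and an arbitrary positive definite matrix $(a_{ij})$. We show that $\mathcal L$ generates an analytic semigroup with maximal regularity in $L^p$ spaces with monomial weights, and that its domain is the natural weighted Sobolev space. The admissible weights form a polytope, with one inequality for each face, edge and corner. For $\alpha=0$ the range is exact: outside it no realization of the operator is a generator. We deduce an $L^p$ theory for Kimura type operators with continuous coefficients and arbitrary correlations on compact manifolds with corners.

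## 1. Introduction

This paper concerns the elliptic and parabolic problems governed by
$$\mathcal L=y^\alpha L,\qquad L=\sum_{i,j=1}^na_{ij}D_{ij}+\sum_{i=1}^k\frac{c_i}{y_i}D_i \tag{1}$$
in the corner $\Omega=(0,\infty)^k\times\mathbb R^N$, with the condition $D_iu=0$ on the face $\{y_i=0\}$.

Points of $\Omega$ are written $z=(y,x)$, with $n=k+N$, $k\ge1$, $N\ge0$, and $y^\alpha=\prod y_i^{\alpha_i}$ for $\alpha\in\mathbb R^k$. The matrix $A=(a_{ij})$ is constant, real, symmetric and positive definite, and we always assume
$$d_i:=1+c_i/a_{ii}>0 .$$
We work in $L^p_m=L^p(\Omega;y^mdz)$, where $m\in\mathbb R^k$, and set
$$W^{2,p}_{\mathcal N}(\alpha,m)=\{u\in W^{2,p}_{loc}(\Omega):\ u,\ y^\alpha D^2u,\ y^\alpha y_i^{-1}D_iu\in L^p_m\ \ (i\le k)\}.$$

The coordinates $Y_1,\dots,Y_k$ of the diffusion generated by $L$ are Bessel processes of dimensions $d_i$, driven by correlated Brownian motions. For $\emptyset\ne I\subset\{1,\dots,k\}$ we start them at $0$ and define
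$$F_I(r)=\mathbb P_0\big(Y_i(1)\le r\ \text{ for all } i\in I\big),\qquad \kappa_I=\sup\{\theta:\ F_I(r)=O(r^\theta)\text{ as }r\to0\}. \tag{2}$$

The main result combines Theorems 5.4 and 5.5.

**Theorem.** *Let $1<p<\infty$ and $\mu_i=(m_i+1)/p$.*

*(a) Assume that*
$$\mu_i>\alpha_i^-\ \text{ for every } i,\qquad \sum_{i\in I}(\mu_i+\alpha_i)<\kappa_I\ \text{ for every } I\neq\emptyset. \tag{3}$$
*Then $\mathcal L$ with domain $W^{2,p}_{\mathcal N}(\alpha,m)$ generates a bounded analytic semigroup in $L^p_m$ and has maximal regularity.*

*(b) Let $\alpha=0$ and $m_i>-1$ for every $i$. If (3) fails, no extension of $L$, defined on smooth compactly supported functions that are even in each $y_i$, generates a strongly continuous semigroup in $L^p_m$.*

Condition (3) can be read as follows. One has $\kappa_{\{i\}}=d_i$, so singletons give the conditions known from the half-space. The other inequalities are imposed by edges and corners. They are all redundant exactly when $a_{ij}\le0$ for all distinct $i,j\le k$. If $c=0$, then $\kappa_I$ is given by the first *Dirichlet* eigenvalue of a spherical simplex. See Proposition 3.4.

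For $\alpha=0$ the theorem holds precisely when $p>\max_I\kappa_I^{-1}\sum_{i\in I}(m_i+1)$. Thus corners never impose an upper bound on $p$, however large the mixed terms are. This is in contrast with the conormal problem in an obtuse angle. We do not claim necessity for $\alpha\ne0$, and we have no closed formula for $\kappa_I$ in general.

The starting point of this work is the theorem of Metafune, Negro and Spina [17], which treats mixed derivatives in the half-space and follows their work [18] on the diagonal case. It corresponds to $k=1$, and Theorem 6.1 recovers it without their hypothesis $\alpha_2<2$. Negro [19] added potentials and oblique drifts. Half-space problems with discontinuous coefficients are studied in [9, 10, 13].

At corners, the second order estimates known to us for degenerate operators rest on diagonal models. This is so for the $L^2$ estimates of Athreya, Barlow, Bass and Perkins [1], the $L^p$ estimates of Bass and Lavrentiev [3], and the Schauder theory of Epstein and Mazzeo [11]. In [11] the mixed derivatives $D_{s_is_j}$ carry the factor $s_is_j$ and are perturbative, whereas (1) corresponds to the critical factor $\sqrt{s_is_j}$. For that factor Zhang and Du [25] proved Hölder continuity of solutions. Cora, Fioravanti, Pagliarin and Vita [5] obtained $C^{0,\gamma}$ and $C^{1,\gamma}$ estimates for conormal problems with monomial weights. When $k=2$ and $c=\alpha=0$, our problem is an oblique derivative problem in a wedge, for which see [12, 23]. Correlated Bessel processes in a quadrant are considered in [15].

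The method of [17] is a Fourier transform in $x$, which leaves an ordinary differential operator. For $k\ge2$ it leaves a partial differential operator with no explicit kernel and no product structure, so we proceed differently. We write $u$ as a telescoping sum of solutions of the homogeneous equation in dyadic cubes, in the spirit of [4]. Their size is controlled by an occupation estimate, which is the only place where the $\kappa_I$ enter. Their derivatives $D_i$ are controlled by the reflection coupling of [6, 16], applied to one coordinate only. This gives
$$\|y_i^{-1}D_iu\|_{L^p_m}\le C\|Lu\|_{L^p_m},$$
and an induction on $k$ then gives all second derivatives. The time derivative is handled by the same decomposition and an argument going back to Domar [8].

Section 2 introduces the diffusion and Section 3 studies the exponents $\kappa_I$. Section 4 contains the local estimates, and Section 5 the proof of the main theorem. Section 6 treats other powers and variable coefficients on manifolds with corners. The facts needed about weighted spaces are proved in the Appendix.

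**Notation.** For points, $|\cdot|$ is the maximum norm. We put $Q_r(z)=\{\zeta\in\overline\Omega:|\zeta-z|<r\}$, $\delta(z)=\min_i y_i$, and $\nu_m=y^mdz$. The norm of $L^p_m$ is $\|\cdot\|_m$, and
$$[u]_m=\|D^2u\|_m+\sum_{i\le k}\|y_i^{-1}D_iu\|_m .$$
The class $\mathcal C$ consists of the functions of $C_c^\infty(\mathbb R^n)$ that are even in each $y_i$, restricted to $\overline\Omega$. We use the open set
$$\mathcal P=\mathcal P(A,c)=\Big\{\theta\in(0,\infty)^k:\ \sum_{i\in I}\theta_i<\kappa_I\text{ for all }I\ne\emptyset\Big\},$$
so that (3) says that $\mu_i>0$ and $\mu+\alpha\in\mathcal P$. We use freely the interior theory of uniformly elliptic and parabolic equations with smooth coefficients, including the probabilistic representation of solutions.

## 2. The diffusion associated with $L$

Let $B$ be a Brownian motion in $\mathbb R^n$ with $\mathbb E[B_i(t)B_j(t)]=2a_{ij}t$. Given $z=(y,x)\in\overline\Omega$, define $Z=(Y,X)$ by $X=x+(B_{k+1},\dots,B_n)$ and
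$$d(Y_i^2)=2Y_i\,dB_i+2a_{ii}d_i\,dt,\qquad Y_i\ge0,\quad Y_i(0)=y_i .$$
Each equation involves a single unknown, and $Y_i$ is a Bessel process of dimension $d_i$ run at speed $2a_{ii}$. The following facts are standard [20, Chapters IX and XI].

- The solution is strong and pathwise unique. The process $Z$ is strong Markov, has Brownian scaling, and spends zero time on $\partial\Omega$.
- $Y_i$ is nondecreasing in $y_i$ and in $c_i$.
- While $Y_i>0$ one has $dY_i=dB_i+c_iY_i^{-1}dt$.

By Whitney's theorem on even functions, each $u\in\mathcal C$ is a smooth function of $(y_1^2,\dots,y_k^2,x)$. Itô's formula then shows that $u(Z_t)-\int_0^tLu(Z_s)\,ds$ is a martingale.

**Lemma 2.1.** *The following hold with constants independent of $z,z_0,t,r,\Lambda$.*

*(i) $\mathbb P_z(\sup_{s\le t}|Z_s-z|\ge\Lambda\sqrt t)\le C_M\Lambda^{-M}$ for every $M>0$.*

*(ii) The exit time $\tau$ from $Q_r(z_0)$ satisfies $\mathbb P_z(\tau>\Lambda r^2)\le Ce^{-\Lambda/C}$.*

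*(iii) $\mathbb P_z(Y_i(t)\le r)\le C(r/\sqrt t)^{d_i}$.*

*(iv) There is $\phi$ with $1-\phi\in\mathcal C$, $0\le\phi\le1$, $\phi=0$ on $Q_{r/4}(z_0)$, $\phi=1$ outside $Q_r(z_0)$, and $|L\phi|\le Cr^{-2}$.*

*Proof.* (i) Take $t=1$. By the Burkholder inequality, $\sup_{s\le1}|Y_i^2(s)-y_i^2|$ has $L^M$ norm at most $C_M(1+y_i)$. Now use $|a-b|\le\min\{|a^2-b^2|/b,\ |a^2-b^2|^{1/2}\}$.

(ii) Fix $K$ large. Apply Itô's formula to $y_1^2$ if $y_{0,1}\le Kr$. Otherwise apply it to $(y_1-y_{0,1})^2$, whose image under $L$ is at least $a_{11}$ in the cube. In both cases $\mathbb E_z\tau\le Cr^2$, and the Markov property gives the claim.

(iii) By monotonicity we may start at $0$. Then the density of $Y_i(1)$ is a multiple of $y^{d_i-1}e^{-y^2/(4a_{ii})}$.

(iv) Take for $1-\phi$ a product of one-dimensional cutoffs, those in the variables $y_i$ being constant on $[0,r/8]$. ∎

A bounded Borel function $h$ on a cube $Q$ is called *harmonic* if $h(z)=\mathbb E_zh(Z_T)$ whenever the stopping time $T$ does not exceed the exit time from a cube with closure in $Q$. Such a function is a smooth solution of $Lh=0$ in $Q\cap\Omega$. By the strong Markov property, $z\mapsto\mathbb E_zu(Z_\tau)$ is harmonic in $Q$ if $u$ is bounded and $\tau$ is the exit time from $Q$.

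## 3. The corner exponents

Monotonicity and scaling give
$$\mathbb P_z\big(Y_i(t)\le r\ \text{ for all }i\in I\big)\le F_I(r/\sqrt t). \tag{4}$$
We first pass from cubes to boxes with unequal sides.

**Lemma 3.1.** *If $\theta\in\mathcal P$, then for all $J\subset\{1,\dots,k\}$, $z\in\overline\Omega$ and $t,r_i>0$,*
$$\mathbb P_z\big(Y_i(t)\le r_i\ \text{ for all } i\in J\big)\le C\prod_{i\in J}(r_i/\sqrt t)^{\theta_i}.$$

*Proof.* Take $t=1$ and discard the indices with $r_i\ge1$. Relabel the others so that $\rho:=r_1\le\dots\le r_l<1$, and set $r_{l+1}=1$. Choose $\theta'\in\mathcal P$ with $\theta_i'>\theta_i$ for all $i$. For a small $\varepsilon>0$ put
$$t_0=1,\qquad t_j=t_{j-1}-\rho^{2\varepsilon}r_{j+1}^2/l\qquad(1\le j\le l).$$
Then $t_l\ge0$ and $1-t_{j-1}\le\rho^{2\varepsilon}r_j^2$. By Lemma 2.1(i), outside an event of probability $C_M\rho^{\varepsilon M}$ we have $|Z(1)-Z(t_{j-1})|\le r_j$ for all $j\le l$. There, the event to be estimated is contained in each of
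$$E_j=\{Y_i(t_{j-1})\le2r_j\ \text{ for all }i\le j\}.$$
The events $E_{j+1},\dots,E_l$ are determined at time $t_j$, and (4) gives
$$\mathbb P(E_j\mid\mathcal F_{t_j})\le C(\rho^{-\varepsilon}r_j/r_{j+1})^{\theta_1'+\dots+\theta_j'}.$$
Hence $\mathbb P(\bigcap E_j)\le C\rho^{-C'\varepsilon}\prod r_i^{\theta_i'}$, with $C'$ independent of $\varepsilon$. Choose $\varepsilon$ so that $C'\varepsilon\le\min(\theta_i'-\theta_i)$, and then $M$ so that $\varepsilon M\ge\sum\theta_i$. ∎

The next lemma is a form of Siegmund's duality [21].

**Lemma 3.2.** *The function $\Phi_I(y)=\mathbb P_0(Y_i(1)\le y_i\text{ for all }i\in I)$ is a positive solution in $(0,\infty)^I$ of*
$$\mathcal H\Phi:=\sum_{i,j\in I}a_{ij}D_{ij}\Phi+\sum_{i\in I}\Big(\frac{y_i}{2}-\frac{c_i}{y_i}\Big)D_i\Phi=0 .$$
*Moreover $F_I(2r)\le CF_I(r)$ for all $r>0$.*

*Proof.* We may assume $I=\{1,\dots,k\}$ and $N=0$. Let $\widehat L$ be $L$ with $c$ replaced by $-c$, and let $\widehat L^*$ be its formal adjoint. For $\psi\in C_c^\infty(\Omega)$ put $u(y)=\int_{y'\ge y}\psi(y')dy'$, the inequality being componentwise. Then $u\in\mathcal C$ and $Lu(y)=\int_{y'\ge y}\widehat L^*\psi\,dy'$. Moreover $\mathbb E_0u(Y_t)=\int\psi(y)\Phi_I(y/\sqrt t)dy$.

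The martingale property therefore says that $\Phi_I(y/\sqrt t)$ solves $D_tw=\widehat Lw$ in distributions, that is, $\mathcal H\Phi_I=0$. Harnack's inequality gives positivity. After a dilation by $r\le1$, the coefficients of $\mathcal H$ are uniformly bounded on compact subsets of $\Omega$, so it also gives $F_I(2r)\le CF_I(r)$. For $r\ge1$ this inequality is obvious. ∎

**Lemma 3.3.** *If $F_I(r)=o(r^\theta)$ as $r\to0$, then $\kappa_I>\theta$.*

*Proof.* Write $F=F_I$ and $Y=(Y_i)_{i\in I}$, started at $0$. We claim that
$$F(rs)\le C_0F(r)F(s),\qquad 0<r,s\le1/2. \tag{5}$$
Let $t_j=1-2^{-j}s^2$ for $j\ge0$, and define
$$E=\{|Y(1)|\le rs\},\quad E_0=\{|Y(t_0)|\le2s\},\quad E_l=\{2^ls<|Y(t_0)|\le2^{l+1}s\}\ \ (l\ge1).$$
By (4) and Lemma 3.2,
$$\mathbb P(E_l)\le C^{l+1}F(s),\qquad \mathbb P(E\mid\mathcal F_{t_j})\le C^{j+1}F(r).$$
This bounds $\mathbb P(E\cap E_0)$ as required.

On $E\cap E_l$ with $l\ge1$ we have $|Y(1)-Y(t_0)|\ge2^{l-1}s$. So for some $j\ge 0$ we have $|Y(t_{j+1})-Y(t_j)|\ge 2^{l-j/4}s/16$. Given $\mathcal F_{t_j}$, this has probability at most $C_M2^{-M(l+j/4)}$. Conditioning at the times $t_{j+1}$ and $t_j$, and summing over $j$ and $l$ with $M$ large, we obtain (5).

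Now choose $r_0\le1/2$ with $C_0F(r_0)\le r_0^\theta/2$. Then (5) gives $C_0F(r_0^j)\le2^{-j}r_0^{j\theta}$. Since $F$ is monotone, $F(r)=O(r^{\theta+\varepsilon})$ for some $\varepsilon>0$. ∎

**Proposition 3.4.**

*(i) $\kappa_{\{i\}}=d_i$, and $\kappa_I$ is nondecreasing in $I$ and in each $c_i$.*

*(ii) If $a_{ij}\le0$ for all distinct $i,j\in I$, then $\kappa_I\ge\sum_{i\in I}d_i$. If $i\ne j$ and $a_{ij}>0$, then $\kappa_{\{i,j\}}<d_i+d_j$. Hence $\mathcal P=\prod(0,d_i)$ if and only if $a_{ij}\le0$ for all distinct $i,j\le k$.*

*(iii) Let $|I|\ge2$, let $c_i=0$ for $i\in I$, and put $A_I=(a_{ij})_{i,j\in I}$. Then $\kappa_I$ is the positive root of $\kappa(\kappa+|I|-2)=\lambda_I$, where $\lambda_I$ is the first Dirichlet eigenvalue of the spherical section of the cone $A_I^{-1/2}(0,\infty)^I$. In particular*
$$\kappa_{\{i,j\}}=\pi/\arccos\big(-a_{ij}/\sqrt{a_{ii}a_{jj}}\big).$$

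*Proof.* (i) This follows from the explicit density of $Y_i(1)$ and from monotonicity.

(ii) Let $\Pi=\prod_{i\in I}\Phi_{\{i\}}(y_i)$. Then
$$\mathcal H\Pi=\Pi\sum_{i\ne j}a_{ij}(\log\Phi_{\{i\}})'(\log\Phi_{\{j\}})' .$$
Suppose these $a_{ij}$ are nonpositive, so that $\Phi_I-\Pi$ is a subsolution. It is continuous on $[0,\infty]^I$ and vanishes where some $y_i=0$. By induction on $|I|$, it is nonpositive where some $y_i=\infty$. The strong maximum principle gives $\Phi_I\le\Pi$, which proves the first claim.

If $I=\{1,2\}$ and $a_{12}>0$, the same argument gives $\Phi_I\ge\Pi$. Let $h=y_1^{d_1}y_2^{d_2}(y_1^2+y_2^2)^{-\varepsilon}$. Since $\widehat Ly_i^{d_i}=0$, a direct computation gives, for small $\varepsilon>0$,
$$\mathcal Hh\ge(2a_{12}d_1d_2-C\varepsilon)\frac{h}{y_1y_2}\ge0 .$$
On the boundary of the unit quarter disc, $\Phi_I\ge\Pi\ge h/C$. So $\Phi_I\ge h/C$ inside, and $\kappa_I\le d_1+d_2-2\varepsilon$.

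(iii) Here $Y_i(1)=\sup_{s\le1}(B_i(1)-B_i(1-s))$. After time reversal and scaling, $F_I(r)$ is the probability that $(B_i)_{i\in I}$, started at $(1,\dots,1)$, stays in the orthant up to time $r^{-2}$. For a standard Brownian motion in a Lipschitz cone, the probability of surviving up to time $t$ is asymptotic to a multiple of $t^{-\kappa/2}$, with $\kappa$ as in the statement [2, 7]. ∎

## 4. Local estimates

### 4.1 Weighted averages

Consider measures $\nu=\prod w_i(y_i)\,dz$ with $w_i>0$ and
$$\gamma-1\le sw_i'(s)/w_i(s)\le1/\gamma\qquad(s>0) \tag{6}$$
for some $\gamma>0$. Integrating (6), we get
$$\nu(Q_r(z))\asymp r^n\prod_iw_i(y_i+r),\qquad \nu\big(Q_r(z)\cap\{\delta\le a\}\big)\le C(a/r)^\gamma\nu(Q_r(z)), \tag{7}$$
with constants depending only on $\gamma$ and $n$. In particular $\nu$ is doubling. Given $\varepsilon_0>0$, define
$$\mathcal M^\nu_rf(z)=\Big(\frac1{\nu(Q_r(z))}\int_{Q_r(z)}|f|^p\,\big(1\wedge \delta/r\big)^{\varepsilon_0}d\nu\Big)^{1/p}.$$

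**Lemma 4.1.** *Let $\varrho$ be either $\delta$ or one of the coordinates $y_i$. For every $s>0$,*
$$\big\|z\mapsto\mathcal M^\nu_{s\varrho(z)}f(z)\big\|_{L^p(\nu)}\le C(1+s)^{-\gamma/p}\|f\|_{L^p(\nu)} .$$

*Proof.* By Fubini's theorem it suffices to show, for each $\zeta\in\Omega$, that
$$\int_{\{z:\,|z-\zeta|<s\varrho(z)\}}\Big(1\wedge\frac{\delta(\zeta)}{s\varrho(z)}\Big)^{\varepsilon_0}\frac{d\nu(z)}{\nu(Q_{s\varrho(z)}(z))}\le C(1+s)^{-\gamma}.$$
If $s\le1/2$, then $\varrho(z)\asymp\varrho(\zeta)$ on the domain of integration, and doubling suffices.

Let $s>1/2$. The points with $2^l<\varrho(z)\le2^{l+1}$ lie in $Q_{s2^{l+1}}(\zeta)\cap\{\delta\le2^{l+1}\}$, and such points exist only if $\delta(\zeta)\le6s2^l$. By (7) they contribute at most $Cs^{-\gamma}(\delta(\zeta)/(s2^l))^{\varepsilon_0}$. Sum over $l$. ∎

### 4.2 An occupation estimate

The change of measure in the next proof is of the kind used for shift Harnack inequalities [24].

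**Proposition 4.2.** *Let $\mu\in\mathcal P$. There are $\varepsilon_0,C>0$ with the following property. If $z_0\in\overline\Omega$ and $\tau_r$ is the exit time from $Q_r(z_0)$, then for every Borel $f\ge0$,*
$$\sup_{z\in Q_{r/2}(z_0)}\mathbb E_z\int_{\tau_r}^{\tau_{2r}}f(Z_t)\,dt\le Cr^2\,\mathcal M^{\nu_m}_{2r}f(z_0).$$

*Proof.* Take $r=1$, fix $z\in Q_{1/2}(z_0)$, and set $\Gamma(E)=\mathbb E_z\int_{\tau_1}^{\tau_2}1_E(Z_t)dt$. For $\rho\in\{1,\frac12,\frac14,\dots\}^k$ let
$$R_\rho=\{(y,x)\in Q_2(z_0):\ \rho_i/2<y_i\wedge1\le\rho_i\ \text{ for all } i\}.$$
These sets carry $\Gamma$, and $|R_\rho|\le4^n\prod\rho_i$. We claim that for $\theta\in\mathcal P$, $0<\varepsilon<1$ and Borel sets $E\subset R_\rho$,
$$\Gamma(E)\le C|E|^{1-\varepsilon}\rho^{\theta-1},\qquad\text{where }\rho^{\theta-1}=\prod\rho_i^{\theta_i-1}. \tag{8}$$

We may assume $|E|>0$. Put $v=4^{-n}|E|\le\prod\rho_i$ and $\omega=v^\eta$, where $\eta>0$ is small. By Lemma 2.1(i) and (ii), the times outside $[\omega^2,\omega^{-2}]$ contribute at most $C_M\omega^M$ to $\Gamma(E)$.

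Fix $t\in[\omega^2,\omega^{-2}]$. Let $s_i=\omega\rho_i/16$ for $i\le k$ and $s_i=\omega$ for $i>k$, and put $t_i=t-s_i^2\ge0$. For $i\le k$ let $T_i=\inf\{s\ge t_i:Y_i(s)<\rho_i/4\}$, and let $G=\{T_i\ge t\text{ for all }i\le k\}$. Lemma 2.1(i) gives
$$\mathbb P_z(Z_t\in E,\ G^c)\le C_M\omega^M .$$

For $h\in\prod_{i\le n}[0,s_i]$ put $h_i(s)=h_i(s-t_i)^+/s_i^2$, and define the adapted drift
$$\xi_i(s)=1_{[t_i,\,T_i\wedge t)}(s)\Big(\frac{h_i}{s_i^2}+\frac{c_i}{Y_i(s)}-\frac{c_i}{Y_i(s)+h_i(s)}\Big)\quad(i\le k),\qquad \xi_i=1_{[t_i,t)}\frac{h_i}{s_i^2}\quad(i>k).$$
Then $|\xi_i|\le C/s_i$, so $\int|\xi|^2ds\le C$. Let $\widetilde Z$ start at $z$ and be driven by $B+\int\xi\,ds$. By pathwise uniqueness, $\widetilde Y_i(s)=Y_i(s)+h_i(s)$ for $s\le T_i\wedge t$. Hence $\widetilde Z_t=Z_t+h$ on $G$.

By Girsanov's theorem, $\widetilde Z$ has the law of $Z$ under an equivalent measure. The density and its inverse have moments of all orders, bounded independently of $E$, $t$ and $h$. Hölder's inequality gives
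$$\mathbb P_z(Z_t\in E,\ G)\le C\,\mathbb P_z(Z_t\in E+h)^{1-\eta}.$$
We average over $h$. On $E+h$ we have $y_i\le2\rho_i$ whenever $\rho_i<1$. So, by Fubini's theorem and Lemma 3.1, the average of $\mathbb P_z(Z_t\in E+h)$ is at most
$$\frac{|E|}{\prod s_i}\,\mathbb P_z\big(Y_i(t)\le2\rho_i\text{ whenever }\rho_i<1\big)\le C\omega^{-n-\sum\theta_i}\,v\rho^{\theta-1}.$$
Now use Jensen's inequality and integrate in $t$. Since $v\rho^{\theta-1}\ge v^{1+\sum\theta_i}$, taking $M$ large we obtain $\Gamma(E)\le Cv^{-C'\eta}\,v\rho^{\theta-1}$, with $C'$ independent of $\eta$. This proves (8).

By (8), $\Gamma$ has a density whose weak $L^{1/\varepsilon}$ norm on $R_\rho$ is at most $C\rho^{\theta-1}$. If $\varepsilon<1/p'$, its $L^{p'}(R_\rho)$ norm is therefore at most $C\rho^{\theta-1}|R_\rho|^{1/p'-\varepsilon}$. Consequently
$$\int_{R_\rho}f\,d\Gamma\le C\prod_i\rho_i^{\theta_i-\mu_i-\varepsilon-\varepsilon_0/p}\Big(\int_{Q_2(z_0)}f^p\prod_i(y_i\wedge1)^{m_i+\varepsilon_0}dz\Big)^{1/p}.$$
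Choose $\theta\in\mathcal P$ and $\varepsilon,\varepsilon_0>0$ so that all the powers of $\rho_i$ are positive, and sum over $\rho$. To conclude, note that $\prod(y_i\wedge1)\le1\wedge\delta$, and that $\prod(y_i\wedge1)^{m_i}\asymp y^m/\nu_m(Q_2(z_0))$ on $Q_2(z_0)$. ∎

### 4.3 Harmonic and subharmonic functions

Let $\varphi(s)=s\log(e/s)$ for $0<s\le1$, and $\varphi(s)=1$ for $s\ge1$.

**Proposition 4.3.** *If $z=(y,x)\in\Omega$ and $h$ is harmonic in $Q_r(z)$, then for $i\le k$,*
$$|D_ih(z)|\le Cr^{-1}\varphi(y_i/r)\sup_{Q_r(z)}|h| .$$

*Proof.* Assume $r=1$ and $|h|\le1$. Write $B_i=B^\parallel+B^\perp$, where $B^\parallel$ is a linear combination of the $B_j$ with $j\ne i$, and $B^\perp$ is independent of them. Since $A$ is positive definite, $B^\perp\neq0$. Let $B'$ be obtained from $B$ by changing the sign of $B^\perp$. It has the same law as $B$.

Take points $\zeta,\zeta'$ that differ only in the $i$-th coordinate, with $\zeta_i<\zeta_i'$. Run $Z$ from $\zeta$ with $B$, and $Z'$ from $\zeta'$ with $B'$. All coordinates other than the $i$-th agree at all times. Let $T$ be the first time at which $Y_i=Y_i'$. Up to $T$, the process $S=(Y_i')^2-Y_i^2$ is a nonnegative martingale, because
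$$dS=2(Y_i'-Y_i)\,dB^\parallel-2(Y_i'+Y_i)\,dB^\perp .$$
For some $a>0$, it follows that
$$d\langle S\rangle\ge a(Y_i+Y_i')^2dt\ge aS\,dt. \tag{9}$$

Suppose $|\zeta-\zeta'|<\rho/4$ and $\overline{Q_\rho(\zeta)}\subset Q_1(z)$. Let $\tau$ be the first time at which $Z$ or $Z'$ leaves $Q_\rho(\zeta)$. With $\phi$ from Lemma 2.1(iv),
$$\mathbb P(\tau<T)\le\mathbb E\big[\phi(Z_{T\wedge\tau})+\phi(Z'_{T\wedge\tau})\big]\le C\rho^{-2}\,\mathbb E[T\wedge\tau].$$
Let $\operatorname{osc}_i(Q)$ denote the supremum of the differences of $h$ over pairs of points of $\overline Q$ that differ only in the $i$-th coordinate. Since $h$ is harmonic,
$$|h(\zeta')-h(\zeta)|\le C\rho^{-2}\,\mathbb E[T\wedge\tau]\ \operatorname{osc}_i(Q_\rho(\zeta)). \tag{10}$$

First take $\zeta=z$ and $\rho=\rho_0:=(y_i\wedge1)/16$. Before $T\wedge\tau$ we have $Y_i\asymp y_i$ and $S\le Cy_i\rho_0$. By (9),
$$y_i^2\,\mathbb E[T\wedge\tau]\le C\,\mathbb ES^2_{T\wedge\tau}\le Cy_i\rho_0S_0\le Cy_i^2\rho_0|\zeta'-\zeta| .$$
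Letting $\zeta'\to z$ in (10), we get
$$|D_ih(z)|\le C\rho_0^{-1}\operatorname{osc}_i(Q_{\rho_0}(z)). \tag{11}$$
This settles the case $y_i\ge1/2$.

If $y_i<1/2$, take $\zeta,\zeta'\in\overline{Q_{\rho_0}(z)}$ and $\rho=1/2$. Then $S_0\le y_i^2$, and $S\le2$ before $T\wedge\tau$. The function $g(s)=s\log(2/s)$ is nonnegative on $[0,2]$, and $g''=-1/s$. Apply Itô's formula to $g(S)$, stopping first when $S$ reaches a small positive level and then letting this level tend to $0$. By (9),
$$\tfrac a2\,\mathbb E[T\wedge\tau]\le g(S_0)\le Cy_i^2\log(e/y_i).$$
So (10) gives $\operatorname{osc}_i(Q_{\rho_0}(z))\le Cy_i^2\log(e/y_i)$. Insert this in (11). ∎

**Lemma 4.4.** *Let $G\ge0$ be a bounded Borel function on $Q_r(z_0)$. Suppose that $G(z)\le\mathbb E_zG(Z_T)$ for all stopping times $T$ as in the definition of harmonicity, and that $G\le K(1\wedge\delta/r)^{-M}$ in $Q_r(z_0)\cap\Omega$. Then $G\le C_MK$ in $Q_{r/2}(z_0)$.*

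*Proof.* Take $r=1$, and put $\rho(z)=1-|z-z_0|$ and $S=\sup\rho^MG<\infty$. Fix $z$ and write $\rho=\rho(z)$. Let $\tau$ be the exit time from $Q_{\rho/2}(z)$, and let $T=\tau\wedge\varepsilon\rho^2$. By Lemma 2.1(i) and (iii), the event
$$\{\tau\le\varepsilon\rho^2\}\cup\{\delta(Z_{\varepsilon\rho^2})\le\varepsilon\rho\}$$
has probability at most $2^{-M-1}$ if $\varepsilon=\varepsilon(M)$ is small. On this event $G(Z_T)\le(2/\rho)^MS$. On its complement $G(Z_T)\le K(\varepsilon\rho)^{-M}$. Hence $S\le S/2+K\varepsilon^{-M}$. ∎

## 5. The operator $\mathcal L=y^\alpha L$ in $L^p_m$

### 5.1 The elliptic estimate

The first step involves neither $c$ nor the exponents $\kappa_I$.

**Lemma 5.1.** *Let $m_i>-1$ for all $i$, and put $\mathcal N(u)=|\operatorname{Tr}(AD^2u)|+\sum_{j\le k}|y_j^{-1}D_ju|$. Then $[u]_m\le C\|\mathcal N(u)\|_m$ for $u\in\mathcal C$.*

*Proof.* We use induction on $k$, with $n$ fixed. For $k=0$ this is the Calderón–Zygmund inequality.

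Fix $i\le k$. Let $\|\cdot\|_{(a,b)}$ be the $L^p$ norm on $\{a<y_i<b\}$ with weight $\prod_{j\ne i}y_j^{m_j}$, and let $\mathcal N'$ be $\mathcal N$ without the term $j=i$. Regard $y_i$ as one of the free variables and apply the inductive hypothesis to $\chi(y_i)v$. The usual absorption argument, with nested cutoffs $\chi$ and the interpolation inequality of Lemma A.1(ii), gives
$$\|D^2v\|_{(3,6)}+\|\nabla v\|_{(3,6)}\le C\big(\|\mathcal N'(v)\|_{(2,7)}+\|v\|_{(2,7)}\big).$$

Take $\psi\in C_c^\infty(-1,1)$ with $\int\psi=1$. We apply this inequality to
$$v_1=u-\psi*u,\qquad v_2=\psi'*u,$$
where the convolution is in $y_i$. This convolution commutes with the operators appearing in $\mathcal N'$, and $\|v_l\|_{(2,7)}\le C\|D_iu\|_{(1,8)}$ for $l=1,2$. Since $\nabla D_iu=\nabla D_iv_1+\nabla v_2$, we obtain
$$\|\nabla D_iu\|_{(3,6)}\le C\|\mathcal N(u)\|_{(1,8)} .$$
Rescaling and summing over dyadic slabs gives $\|\nabla D_iu\|_m\le C\|\mathcal N(u)\|_m$ for every $i\le k$.

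Let $A'=(a_{ij})_{i,j>k}$, and let $L_{\ell,A'}$ be the operator of Lemma A.1(iv). The difference $L_{\ell,A'}u-\operatorname{Tr}(AD^2u)$ contains only terms that have now been estimated. Lemma A.1(iv) completes the proof. ∎

**Proposition 5.2.** *If $\mu\in\mathcal P$, then $[u]_m\le C\|Lu\|_m$ for $u\in\mathcal C$.*

*Proof.* By Lemma 5.1 it suffices to estimate $y_i^{-1}D_iu$. Put $f=-Lu$ and fix $z\in\Omega$. For $j\in\mathbb Z$ let $r_j=2^jy_i$, let $\tau^j$ be the exit time from $Q_{r_j}(z)$, and set $h_j(\zeta)=\mathbb E_\zeta u(Z_{\tau^j})$.

For large $j$ we have $h_j=0$ in $Q_{r_j}(z)$. In that cube, for every $j$,
$$u-h_j=\mathbb E_\zeta\int_0^{\tau^j}f(Z_t)\,dt=O(r_j^2).$$
Interior estimates therefore give $D_ih_j(z)\to D_iu(z)$ as $j\to-\infty$. The function
$$h_j-h_{j+1}=\mathbb E_\zeta\int_{\tau^j}^{\tau^{j+1}}f(Z_t)\,dt$$
is harmonic in $Q_{r_j}(z)$. Propositions 4.2 and 4.3 yield
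$$\frac{|D_iu(z)|}{y_i}\le C\sum_{j\in\mathbb Z}2^j\varphi(2^{-j})\,\mathcal M^{\nu_m}_{2^{j+1}y_i}f(z).$$
The coefficient $2^j\varphi(2^{-j})$ equals $2^j$ for $j\le0$ and is at most $1+j$ for $j>0$. By Lemma 4.1, the series converges in $L^p_m$ with norm at most $C\|f\|_m$. ∎

### 5.2 The parabolic estimate

Assume (3), and put $\tilde m=m+p\alpha$. The exponents $(\tilde m_i+1)/p=\mu_i+\alpha_i$ then form a point of $\mathcal P$. For $0\le\varepsilon\le1$ define
$$\sigma_\varepsilon(y)=\prod_i\Big(\frac{y_i+\varepsilon}{1+\varepsilon y_i}\Big)^{\alpha_i},\qquad \nu^\varepsilon=\sigma_\varepsilon^{-p}\,\nu_{\tilde m}.$$
Thus $\sigma_0=y^\alpha$, $\nu^0=\nu_m$ and $\sigma_1=1$. Since $y_iD_i\log\sigma_\varepsilon$ lies between $0$ and $\alpha_i$, the measures $\nu^\varepsilon$ satisfy (6) with $\gamma$ independent of $\varepsilon$. Likewise $|y_i^lD_i^l\sigma_\varepsilon|\le C_l\sigma_\varepsilon$.

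**Proposition 5.3.** *There is $C$, independent of $\varepsilon\in[0,1]$, such that for every $u\in C_c^\infty(\mathbb R\times\mathbb R^n)$ that is even in each $y_i$,*
$$\int_{-\infty}^0\Big(\|D_tu\|^p_{L^p(\nu^\varepsilon)}+[u]_{\tilde m}^p\Big)dt\le C\int_{-\infty}^0\|D_tu-\sigma_\varepsilon Lu\|^p_{L^p(\nu^\varepsilon)}\,dt. \tag{12}$$

*Proof.* Write $\sigma=\sigma_\varepsilon$, $\nu=\nu^\varepsilon$ and $g=D_tu-\sigma Lu$. Proposition 5.2 gives $[u]_{\tilde m}\le C\|\sigma Lu\|_{L^p(\nu)}$, so we need only estimate $D_tu$. For a function $w(t,z)$ put
$$\langle w\rangle(z)=\|w(\cdot,z)\|_{L^p(-\infty,0)} .$$
This norm does not increase when $t$ is replaced by $t-s$ with $s\ge0$.

*Step 1: decomposition.* Let $\Theta_s=\int_0^s\sigma(Z)^{-1}ds'\in[0,\infty]$. The function $1/\sigma$ belongs locally to $L^p_{\tilde m}$. So Proposition 4.2, applied to dyadic cubes centred at the starting point, shows that $\Theta$ is almost surely finite when this point lies in $\Omega$. For $z\in\Omega$ and the exit time $\tau$ from a cube, Itô's formula then gives
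$$u(t,z)=\mathbb E_zu(t-\Theta_\tau,Z_\tau)+\mathbb E_z\int_0^\tau\frac g\sigma(t-\Theta_s,Z_s)\,ds. \tag{13}$$

Fix $z_0=(y_0,x_0)\in\Omega$. For $j\ge0$ let $r_j=2^{j-1}\delta(z_0)$, and let $\tau^j$ be the exit time from $Q_{r_j}=Q_{r_j}(z_0)$. On $\mathbb R\times\overline\Omega$ define
$$h_j(t,z)=\mathbb E_zu(t-\Theta_{\tau^j},Z_{\tau^j}),\qquad H_j=h_j-h_{j+1},\qquad v=u-h_0,$$
with the convention that all functions vanish at $t=-\infty$. Then $u=v+\sum_{j\ge0}H_j$, and the sum is finite in $Q_{r_0}$.

*Step 2: the terms $H_j$.* By the strong Markov property,
$$H_j(t,z)=\mathbb E_zH_j(t-\Theta_T,Z_T)\qquad\text{for }T\le\tau^j .$$
Hence $H_j$ is a smooth solution of $D_tH=\sigma LH$ in $\mathbb R\times(Q_{r_j}\cap\Omega)$. Differentiating under the expectation shows that $G=\langle D_tH_j\rangle$ is bounded and satisfies $G(z)\le\mathbb E_zG(Z_T)$.

Put $\bar\sigma=\sigma(y_0+(r_j,\dots,r_j))$ and $K_j=\mathcal M^\nu_{2r_j}\langle g\rangle(z_0)$. By (7), $\nu(Q_{2r_j})\asymp\bar\sigma^{-p}\nu_{\tilde m}(Q_{2r_j})$. From (13) and Proposition 4.2 we get, for $z\in Q_{r_j/2}\cap\Omega$,
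$$\langle H_j\rangle(z)\le\mathbb E_z\int_{\tau^j}^{\tau^{j+1}}\frac{\langle g\rangle}{\sigma}(Z_s)\,ds\le Cr_j^2\,\bar\sigma^{-1}K_j .$$

Let $z\in Q_{r_j/4}\cap\Omega$ and $\rho=(\delta(z)\wedge r_j)/4$. Rescale space by $\rho$ and time by $\rho^2/\sigma(z)$. In $Q_\rho(z)$ the equation becomes uniformly parabolic, with uniformly smooth coefficients. The interior estimate on backward cylinders, integrated over $t<0$, gives
$$G(z)\le C\sigma(z)\rho^{-2}\sup_{Q_\rho(z)}\langle H_j\rangle\le C\big(1\wedge\delta(z)/r_j\big)^{-2-\sum|\alpha_i|}K_j .$$
Lemma 4.4 removes the singular factor:
$$\langle D_tH_j\rangle\le CK_j\quad\text{in }Q_{r_j/8}. \tag{14}$$

*Step 3: the term $v$.* In $Q_{r_0}$ we have $\delta\asymp r_0$ and $\sigma\asymp\sigma(z_0)$, and $v$ solves $D_tv-\sigma Lv=g$. By (13),
$$\langle v\rangle(z)\le C\sigma(z_0)^{-1}\,\mathbb E_z\int_0^{\tau^0}\langle g\rangle(Z_s)\,ds .$$
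The drift of $L$ is bounded by $C/r_0$ in this cube, so its Green operator has norm at most $Cr_0^2$ on $L^p(Q_{r_0})$. The interior parabolic $L^p$ estimate now gives
$$\|\langle D_tv\rangle\|_{L^p(Q_{r_0/8})}\le C\|\langle g\rangle\|_{L^p(Q_{r_0})}. \tag{15}$$

*Step 4: summation.* Put $Q=Q_{\delta(z_0)/16}(z_0)$. By (14) and (15),
$$\Big(\frac1{\nu(Q)}\int_Q\langle D_tu\rangle^pd\nu\Big)^{1/p}\le C\sum_{j\ge0}\mathcal M^\nu_{2^j\delta(z_0)}\langle g\rangle(z_0).$$
Take the $L^p(\nu)$ norm in $z_0$. By Fubini's theorem, the left side becomes comparable to $\|\langle D_tu\rangle\|_{L^p(\nu)}$. By Lemma 4.1, the right side is at most $C\|\langle g\rangle\|_{L^p(\nu)}$. ∎

### 5.3 Generation and domain characterization

**Theorem 5.4.** *Assume (3). Then $\mathcal L$ with domain $W^{2,p}_{\mathcal N}(\alpha,m)$ generates a bounded analytic semigroup in $L^p_m$ and has maximal regularity. The set $\mathcal C$ is a core, and for $u$ in the domain,*
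$$\|y^\alpha D^2u\|_m+\sum_{i\le k}\|y^\alpha y_i^{-1}D_iu\|_m\le C\|\mathcal Lu\|_m. \tag{16}$$

*Proof.* Let $u\in\mathcal C$ and $\operatorname{Re}\lambda>0$. Apply (12) to $e^{\lambda t}\chi(t/R)u(z)$, where $\chi$ is a cutoff equal to $1$ near $0$, and let $R\to\infty$. This gives
$$|\lambda|\,\|u\|_{L^p(\nu^\varepsilon)}+[u]_{\tilde m}\le C\|\lambda u-\sigma_\varepsilon Lu\|_{L^p(\nu^\varepsilon)}. \tag{17}$$
By Lemma A.1(i), this extends to $W^{2,p}_{\mathcal N}(\alpha,m)$ if $\varepsilon=0$, and to $W:=W^{2,p}_{\mathcal N}(0,\tilde m)$ if $\varepsilon>0$. In the same way Proposition 5.2 gives (16).

Next we prove surjectivity. We use the method of continuity in this form: along a norm continuous path of operators, each bounded below, either all are onto or none is.

Choose a large integer $\ell$ and put $c^*=(\ell-1,\dots,\ell-1)$. Join $(A,c)$ to $(A,c^*)$, and then to $(\mathrm{Id},c^*)$, by segments. On the first segment the $\kappa_I$ do not decrease. On the second,
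$$\kappa_I\ge\max_{i\in I}d_i>\sum_j(\mu_j+\alpha_j)$$
if $\ell$ is large. So $\mu+\alpha$ stays in $\mathcal P$. By (17) with $\varepsilon=1$, the operator $1-L:W\to L^p_{\tilde m}$ is bounded below along the path. It is onto at the endpoint by Lemma A.1(iv), hence also for the given $(A,c)$.

The operators $\sigma_\varepsilon^{-1}-L:W\to L^p_{\tilde m}$ depend continuously on $\varepsilon\in(0,1]$ and are bounded below by (17). So they are all onto. Given $f\in L^p_{\tilde m}$, the solutions of $\sigma_\varepsilon^{-1}u_\varepsilon-Lu_\varepsilon=f$ satisfy
$$\|\sigma_\varepsilon^{-1}u_\varepsilon\|_{\tilde m}+[u_\varepsilon]_{\tilde m}\le C\|f\|_{\tilde m}.$$
Along a sequence $\varepsilon\to0$ they converge weakly in $W^{2,p}_{loc}(\Omega)$. The limit $u$ belongs to $W^{2,p}_{\mathcal N}(\alpha,m)$ and solves $u-\mathcal Lu=y^\alpha f$. Hence $1-\mathcal L$ is onto $L^p_m$.

Together with (17), this shows that the open right half-plane lies in the resolvent set of $\mathcal L$ and that $\lambda(\lambda-\mathcal L)^{-1}$ is bounded there. The domain is dense, so $\mathcal L$ generates a bounded analytic semigroup.

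Finally, let $f\in C_c^\infty((0,\infty);D(\mathcal L))$. The function $u(t)=\int_0^te^{(t-s)\mathcal L}f(s)ds$, extended by zero for $t<0$, is smooth with values in $D(\mathcal L)$. On $(-\infty,T)$ it can be approximated by finite sums of products $\psi(t)v(z)$, with $\psi\in C_c^\infty(\mathbb R)$ and $v\in\mathcal C$. So (12) with $\varepsilon=0$, translated in time, applies with a constant independent of $T$. This is maximal $L^p$ regularity on $(0,\infty)$. The property does not depend on the exponent in time; see [14]. ∎

### 5.4 Optimality of the range

**Theorem 5.5.** *Let $\alpha=0$ and $m_i>-1$ for all $i$. If some extension of $(L,\mathcal C)$ generates a strongly continuous semigroup in $L^p_m$, then $\mu\in\mathcal P$.*

*Proof.* The hypothesis gives $\|u\|_m\le C\|\lambda u-Lu\|_m$ on $\mathcal C$ for large $\lambda$. After a dilation,
$$\|u\|_m\le C\|u-Lu\|_m,\qquad u\in\mathcal C. \tag{18}$$
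Fix $I$, and write $z=(y_I,z')$. Test (18) with $u(y_I)\psi(z'/R)$, where $\psi$ is smooth and has compact support away from the remaining faces. Letting $R\to\infty$ gives (18) for the operator in the variables $y_I$ alone. So we may assume $I=\{1,\dots,k\}$ and $N=0$. We must prove $\sum\mu_i<\kappa_I$.

*Step 1: the probabilistic resolvent is bounded.* Let $\mathcal Rf(z)=\mathbb E_z\int_0^\infty e^{-t}f(Z_t)dt$. We claim that
$$\|\mathcal Rf\|_m\le C\|f\|_m \tag{19}$$
for bounded $f$ with bounded support.

Choose $q>\max\{p,n/2\}$ so large that $((m_i+1)/q)_i\in\mathcal P$. By Theorem 5.4, $1-L$ is an isomorphism from $W^{2,q}_{\mathcal N}(0,m)$ onto $L^q_m$. Let $\psi=\exp\big(\varepsilon(1+\sum y_i^2)^{1/2}\big)$. For small $\varepsilon$, the operator $\psi(1-L)\psi^{-1}$ is a small perturbation of $1-L$, hence also an isomorphism. Thus $u-Lu=f$ has a solution with $\psi u\in W^{2,q}_{\mathcal N}(0,m)$. By Hölder's inequality $u\in W^{2,p}_{\mathcal N}(0,m)$, and by density it satisfies (18). It remains to show that $u=\mathcal Rf$ in $\Omega$.

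For $z\in\Omega$, the functional $g\mapsto\mathcal Rg(z)$ is bounded on $L^q_m$. Indeed, split the time integral at the exit times $\tau^j$ from $Q_{2^{j-1}\delta(z)}(z)$, $j\ge0$. The first piece is bounded because $q>n/2$, and each later piece is bounded by Proposition 4.2. For $j\ge2$, the Markov property at $\tau^{j-2}$ bounds the piece between $\tau^j$ and $\tau^{j+1}$ by
$$C_z\,4^j\,\mathbb E_z[e^{-\tau^{j-2}}]\,\|g\|_{L^q_m}.$$
These bounds are summable by Lemma 2.1(i). Now $\mathcal R(v-Lv)=v$ for $v\in\mathcal C$, and $\mathcal C$ is dense in $W^{2,q}_{\mathcal N}(0,m)$. Hence $u=\mathcal Rf$, and (19) follows.

*Step 2: conclusion.* Let $f_r$ be the indicator of $[0,r]^k$, and let $w(t,y)=\mathbb E_yf_r(Y_t)$. By (4), $w(1,\cdot)\le F_I(r)$. For any compact $K\subset\Omega$,
$$F_I(r/\sqrt2)=\mathbb E_0w(1,Y(1))\le\sup_Kw(1,\cdot)+\mathbb P_0(Y(1)\notin K)\,F_I(r).$$
By Lemma 3.2 we can fix $K$, independently of $r$, so that the last term is absorbed by the left side. The function $w\ge0$ solves $D_tw=Lw$ in $(0,\infty)\times\Omega$. Therefore, for a larger compact set $K'\subset\Omega$,
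$$F_I(r)\le C\sup_Kw(1,\cdot)\le C\int_{1/2}^1\int_{K'}w\,dy\,dt\le C\int_{K'}\mathcal Rf_r\,dy .$$
By (19), the last integral equals $\int f_rg\,d\nu_m$ for a fixed $g\in L^{p'}_m$. Hence
$$F_I(r)\le C\|f_rg\|_{L^{p'}_m}\,r^{\sum\mu_i}=o\big(r^{\sum\mu_i}\big).$$
Lemma 3.3 gives $\sum\mu_i<\kappa_I$. ∎

## 6. Consequences for more general operators

Denote the first $k$ variables by $s_1,\dots,s_k$. Given $\beta_i<1$, put $\omega_i=s_i^{\beta_i}$ for $i\le k$ and $\omega_i=1$ for $i>k$. Consider
$$\mathcal A=s^\alpha\Big(\sum_{i,j=1}^na_{ij}\,\omega_i\omega_jD_{ij}+\sum_{i=1}^kb_i\,s_i^{2\beta_i-1}D_i\Big),$$
and assume that $c_i:=(b_i-\beta_ia_{ii})/(1-\beta_i)>-a_{ii}$.

**Theorem 6.1.** *Suppose that $\mu_i>0$ for all $i$ and that*
$$\Big(\frac{\mu_i+\alpha_i}{1-\beta_i}\Big)_{i\le k}\in\mathcal P(A,c).$$
*Then $\mathcal A$ with domain*
$$\{u\in W^{2,p}_{loc}(\Omega):\ u,\ \ s^\alpha\omega_i\omega_jD_{ij}u\ \ (i,j\le n),\ \ s^\alpha s_i^{2\beta_i-1}D_iu\ \ (i\le k)\ \in L^p_m\}$$
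*generates a bounded analytic semigroup in $L^p_m$ and has maximal regularity. When $\alpha=0$ and all $\mu_i>0$, the condition is also necessary.*

*Proof.* The substitution $y_i=s_i^{1-\beta_i}/(1-\beta_i)$ turns $\omega_iD_{s_i}$ into $D_{y_i}$. It turns $\mathcal A$ into a positive multiple of an operator (1), and it divides $\alpha_i$ and $\mu_i$ by $1-\beta_i$. The stated domain corresponds to that of Theorem 5.4. Apply Theorems 5.4 and 5.5. ∎

Take $k=1$ and use the notation of [17], so that $\alpha=\alpha_1$, $2\beta=\alpha_2-\alpha_1$, $a_{11}=\gamma$ and $b_1=c$. The condition becomes
$$\alpha_1^-<\frac{m+1}{p}<\frac c\gamma+1-\alpha_2 ,$$
and by Lemma A.1(ii) the domain is the one found there.

We turn to variable coefficients. Let $M$ be a compact smooth $n$-manifold with corners whose boundary hypersurfaces have defining functions $s_1,\dots,s_J$. For $\alpha,m\in\mathbb R^J$ write $s^\alpha=\prod s_j^{\alpha_j}$, and let $L^p_m(M)=L^p(M;s^md\mathrm{vol})$. Near a point $q$ we use a chart whose first $k=k(q)$ coordinates are the defining functions vanishing at $q$, relabelled $s_1,\dots,s_k$. We take $\omega_i=\sqrt{s_i}$ for $i\le k$ and $\omega_i=1$ otherwise.

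We assume that near every point
$$\mathcal A=s^\alpha\Big(\sum_{i,j=1}^na_{ij}\,\omega_i\omega_jD_{ij}+\sum_{i=1}^nb_iD_i+b_0\Big),$$
where the coefficients are real and continuous, $A=(a_{ij})$ is symmetric and positive definite, and $b_i(q)>0$ for $i\le k$. Put $c_i=2b_i-a_{ii}$.

Let $\mathcal W$ be the space of $u\in L^p_m(M)$ for which $s^\alpha u$, $s^\alpha D_iu$ and $s^\alpha\omega_i\omega_jD_{ij}u$ belong locally to $L^p_m$ in every chart. By the chain rule, this condition does not depend on the charts. Smooth functions are multipliers of $\mathcal W$.

**Theorem 6.2.** *Assume that $\mu_j>\alpha_j^-$ for all $j$, and that at every boundary point $q$,*
$$\big(2(\mu_i+\alpha_i)\big)_{i\le k(q)}\in\mathcal P(A(q),c(q)).$$
*Then $\mathcal A$ with domain $\mathcal W$ generates an analytic semigroup in $L^p_m(M)$ and has maximal regularity on bounded time intervals.*

*Proof.* Freeze the coefficients at $q$, including the powers of the defining functions that do not vanish there. Drop $b_0$ and the terms $b_iD_i$ with $i>k$. The resulting operator is covered by Theorem 6.1 with $\beta_i=1/2$, or by the classical theory if $k=0$. Denote its second order seminorm, as in (16), by $[\cdot]$.

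For $\lambda\ge1$ and zero initial data, the corresponding equation with $D_t+\lambda$ is uniquely solvable on $(0,\infty)$, and
$$\lambda\|v\|+\|D_tv\|+[v]\le C_q\|f\|, \tag{20}$$
all norms being also taken in $L^p$ of time. Here the first term is estimated by the boundedness of the semigroup, and the others by maximal regularity.

Restore the variable coefficients in a small neighbourhood $U_q$, and extend them so that they remain close to their values at $q$. By a Neumann series, the resulting operator $\mathcal A_q$ has a solution operator $S_q$ that satisfies (20).

Choose smooth functions $\eta_l$, supported in finitely many of the sets $U_{q_l}$, with $\sum\eta_l^2=1$. Then
$$|\mathcal A(\eta_lv)-\eta_l\mathcal A_{q_l}v|+|\mathcal A_{q_l}(\eta_lv)-\eta_l\mathcal Av|\le Cs^\alpha\Big(|v|+\sum_i\omega_i|D_iv|\Big)1_{\operatorname{supp}\eta_l}.$$
By Lemma A.1(iii), used in the variables $y_i=2\sqrt{s_i}$, the right side has norm at most $\varepsilon[v]+C_\varepsilon\|v\|$. Consequently
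$$\Big\|(D_t+\lambda-\mathcal A)\sum_l\eta_lS_{q_l}\eta_l-I\Big\|\le C\varepsilon+C_\varepsilon/\lambda .$$
So $D_t+\lambda-\mathcal A$ is onto for large $\lambda$. Applying (20) to the functions $\eta_lu$ and absorbing the same error terms gives the a priori estimate on $M$.

The same argument, with (17) in place of (20), shows that $\lambda-\mathcal A$ is invertible for large $\operatorname{Re}\lambda$, with inverse of norm at most $C/|\lambda|$. ∎

**Remark 6.3.** Here $d_i=2b_i/a_{ii}$. For the generalized Kimura operators of [11] with strictly inward drift, $a_{ij}(q)=0$ for distinct $i,j\le k(q)$. By Proposition 3.4, the hypothesis with $\alpha=0$ reduces to $0<(m_j+1)/p<b_j/a_{jj}$ on each face. For arbitrary correlations and $m=\alpha=0$, it holds whenever $p>n\,a_{jj}/b_j$ on each face.

The theorem also covers operators $\varrho^{\alpha}\big(\operatorname{Tr}(aD^2)+c\,\varrho^{-1}\nabla\varrho\cdot\nabla\big)$ with continuous $a$ and $c$ in a smooth bounded domain, where $\varrho$ is smooth, positive inside, and equal to the distance from the boundary near it. One takes $s=\varrho^2$ as boundary coordinate in a collar.

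## Appendix A: Weighted spaces

**Lemma A.1.** *Let $m_i>-1$ and $\tilde m_i=m_i+p\alpha_i>-1$ for all $i$, and let $u\in W^{2,p}_{\mathcal N}(\alpha,m)$.*

*(i) $\mathcal C$ is dense in $W^{2,p}_{\mathcal N}(\alpha,m)$.*

*(ii) $\|y^{\alpha/2}\nabla u\|_m\le C\|u\|_m^{1/2}[u]_{\tilde m}^{1/2}$.*

*(iii) For bounded $K\subset\Omega$ and $\varepsilon>0$, $\ \|(|u|+|\nabla u|)1_K\|_{\tilde m}\le\varepsilon[u]_{\tilde m}+C_{\varepsilon,K}\|u\|_m$.*

*(iv) Let $\ell\ge2$ be an integer larger than all the $\mu_i$, let $A'$ be a positive definite $N\times N$ matrix, and put*
$$L_{\ell,A'}=\Delta_y+(\ell-1)\sum_{i\le k}y_i^{-1}D_i+\operatorname{Tr}(A'D_x^2).$$
*Then $[v]_m\le C\|L_{\ell,A'}v\|_m$ for $v\in\mathcal C$, and $1-L_{\ell,A'}$ is an isomorphism from $W^{2,p}_{\mathcal N}(0,m)$ onto $L^p_m$.*

*Proof.* We use the classical lifting to radial functions. Take $\ell\ge2$ larger than all the $\mu_i$ and $\mu_i+\alpha_i$, and set
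$$U(\eta,x)=u(\|\eta_1\|,\dots,\|\eta_k\|,x),\qquad \eta_i\in\mathbb R^\ell,$$
with Euclidean norms. The weights $w=\prod\|\eta_i\|^{m_i+1-\ell}$ and $\tilde w=\prod\|\eta_i\|^{\tilde m_i+1-\ell}$ belong to the Muckenhoupt class $A_p$. Moreover
$$\|U\|_{L^p(w)}\asymp\|u\|_m,\qquad \|D^2U\|_{L^p(\tilde w)}\asymp[u]_{\tilde m}.$$
The sets $\{\eta_i=0\}$ have codimension at least two, so they are removable and $U\in W^{2,1}_{loc}$ in the whole space. Thus $W^{2,p}_{\mathcal N}(\alpha,m)$ is identified with the functions, radial in each $\eta_i$, such that $U\in L^p(w)$ and $D^2U\in L^p(\tilde w)$.

Under this identification $L_{\ell,A'}$ becomes $\Delta_\eta+\operatorname{Tr}(A'D^2_x)$, which commutes with rotations of each $\eta_i$. So (iv) follows from the boundedness of Calderón–Zygmund operators on $L^p$ with $A_p$ weights [22, Chapter V].

Let $\mathsf M$ be the maximal operator, which is bounded on $L^p(w)$ and on $L^p(\tilde w)$. For a radial mollifier $\psi_r$,
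$$|U-\psi_r*U|+r|\nabla(U-\psi_r*U)|\le Cr^2\,\mathsf M(D^2U),\qquad |\nabla\psi_r*U|\le Cr^{-1}\mathsf MU .$$
Taking $r$ small gives (iii). Optimizing in $r$ gives $|\nabla U|^2\le C\,\mathsf MU\cdot\mathsf M(D^2U)$, and (ii) follows from Hölder's inequality.

For (i), radial mollification converges in both norms, so only the cutoff at infinity needs justification. Let $B_R$ be the ball centred at $0$. Then $w(B_R)^{1/p}\asymp R^a$ and $\tilde w(B_R)^{1/p}\asymp R^{\tilde a}$, where $a=N/p+\sum\mu_i>0$ and $\tilde a=a+\sum\alpha_i$. Let $\pi_R$ be the averaged Taylor polynomial of degree one of $U$ on $B_R$. With constants depending on $U$, the weighted Poincaré inequality and the $A_p$ condition give
$$R^{-2}\|U-\pi_R\|_{L^p(B_{2R},\tilde w)}+R^{-1}\|\nabla(U-\pi_R)\|_{L^p(B_{2R},\tilde w)}\le C,\qquad \sup_{B_R}|\pi_R|\le CR^{-a}.$$

We claim that $\sup_{B_R}|\pi_R|\le CR^{2-\tilde a}$ for $R\ge1$. This is immediate if $\sum\alpha_i\le2$. Otherwise $\tilde a>2$, and we sum the inequalities
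$$\sup_{B_R}|\pi_{2^jR}-\pi_{2^{j+1}R}|\le C(2^jR)^{2-\tilde a},\qquad j\ge0,$$
using that $\pi_{2^jR}\to0$ on $B_R$.

It follows that $R^{-2}U$ and $R^{-1}\nabla U$ are bounded in $L^p(B_{2R},\tilde w)$, uniformly in $R\ge1$. For a radial cutoff $\chi$, the functions $\chi(\cdot/R)U$ are therefore bounded in the lifted space and converge weakly to $U$. Mazur's lemma gives (i). ∎
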